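\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EEE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\title[Cap coverings of ball-convex bodies]{On cap coverings and random polytopes in ball-convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Economic Cap Covering Theorem for $r$-convex bodies, conjectured by Fodor, Kevei and V\'\i gh, in every dimension and with constants that depend only on the dimension. It determines the order of all expected face numbers of a uniform random ball-polytope in an arbitrary $r$-convex body. We also settle the conjecture of Fodor and Papv\'ari that the expected volume missed by a random $L$-polytope has the order of the $L$-convex wet part. This is true for every generating set $L$, in particular for balls and for all planar $L$. For general $L$ it fails, by a power of the sample size, in every dimension $d\ge 3$.
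\end{abstract}

\maketitle

\section{Introduction and results}

Let $K$ be a convex body in Euclidean space $\EEE^d$, $d\ge2$, let $\mu$ be the uniform probability measure on $K$, and let $X_n=\{x_1,\dots,x_n\}$ be independent random points with distribution $\mu$. Much of what is known about the convex hull of $X_n$ for general $K$ rests on the Economic Cap Covering Theorem of B\'ar\'any and Larman \cite{BL88}. It describes the wet part of $K$, the union of all caps of measure at most $\eps$. For $\eps=1/n$, the measure of the wet part has the order of the expected measure missed by the convex hull \cite{BL88}, and $n$ times this quantity is the order of each expected face number, see B\'ar\'any \cite{B89}. The covering theorem was recently extended to log-concave measures by Pafis \cite{P26}. For arbitrary measures the comparison with the wet part needs a logarithmic correction \cite{BFGHR}.

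In this paper half-spaces are replaced by the translates of a convex body $L$. The \emph{$L$-hull} $[X]_L$ of a set $X$ is the intersection of the translates of $L$ containing $X$, and $K$ is \emph{$L$-convex} if $[K]_L=K$. In this case $K_n^L=[X_n]_L$ is a \emph{uniform random $L$-polytope} in $K$. A \emph{cap} of $K$ is a non-empty set of the form
\[
D(p)=K\setminus(L+p),\qquad p\in\EEE^d.
\]
The \emph{wet part} $K(\eps)$ is the union of all caps of measure at most $\eps$, and we put
\[
w(\eps)=\mu(K(\eps)).
\]
The complement of $K(\eps)$ in $K$ is the floating body studied by Sch\"utt, Werner and Yalikun \cite{SWY}. The principal case is $L=rB$, where $B$ is the unit ball centred at the origin. Then $K$ is called \emph{$r$-convex}, and we write $K_n^r$ for the random ball-polytope. Unless stated otherwise, the constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ depend only on $d$.

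Fodor, Kevei and V\'\i gh \cite{FKV23} conjectured that the Economic Cap Covering Theorem has an $r$-convex analogue, and noted that this was open already for $d=2$. Our first result proves their conjecture.

\begin{theorem}\label{cover}
There is $\eps_0=\eps_0(d)>0$ with the following property. If $K\subset\EEE^d$ is an $r$-convex body and $0<\eps\le\eps_0$, then there are caps $C_1,\dots,C_m$ and pairwise disjoint Borel sets $C_i'\subset C_i$ such that
\begin{enumerate}
\item[(i)] $\mu(C_i')\asymp\mu(C_i)\asymp\eps$ for every $i$;
\item[(ii)] $\bigcup_i C_i'\subset K(\eps)\subset\bigcup_i C_i$;
\item[(iii)] every cap of measure at least $\eps$ contains one of the $C_i'$;
\item[(iv)] every cap of measure at most $\eps$ is covered by $d$ of the $C_i$, and by a single one if $\diam K\le r$.
\end{enumerate}
\end{theorem}

In the classical theorem the $C_i'$ are convex, and one cap always suffices in (iv). Both features are lost for $K=rB$. There the wet part is a shell of relative width $O(\eps)$, so its convex subsets have measure $O(\eps^{(d+1)/2})$. Also, $m$ is bounded, while a cap of measure $O(\eps)$ meets $\partial K$ in a spherical disc of angular radius $\pi/2+O(\eps)$.

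A convex body $L$ is a \emph{generating set} if every non-empty intersection of translates of $L$ is a Minkowski summand of $L$. Balls, simplices, all planar convex bodies, and products of these are generating sets, see \cite[Section 3.2]{Sch14} and \cite{HK17}. Fodor and Papv\'ari \cite[Section 1]{FP25} conjectured that the expected missed volume of a random $L$-polytope has the order of the wet part with parameter $1/n$. We prove this for all generating sets.

\begin{theorem}\label{volume}
If $L\subset\EEE^d$ is a generating set and $K$ is an $L$-convex body, then for all $n\ge2$
\begin{equation}\label{eq:BL}
\EE\,\mu(K\setminus K_n^L)\asymp w(1/n).
\end{equation}
\end{theorem}

For $0\le k\le d-1$, call a $(k+1)$-element subset of $X_n$ a \emph{$k$-face} of $K_n^r$ if it lies on the boundary of a ball of radius $r$ that contains $X_n$, cf.\ Marynych and Molchanov \cite{MM22}. Let $f_k(K_n^r)$ be the number of $k$-faces. Thus $f_0$ counts the vertices, and $f_{d-1}$ counts the $d$-tuples that span a spherical facet.

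\begin{theorem}\label{faces}
If $K\subset\EEE^d$ is an $r$-convex body, $0\le k\le d-1$ and $n\ge n_0(d)$, then
\[
\EE f_k(K_n^r)\asymp n\,w(1/n).
\]
\end{theorem}

So all expected face numbers have the same order. Since $K(\eps)$ lies in the classical wet part, whose measure is $O(\eps^{2/(d+1)})$ by \cite{BL88}, we also obtain
\[
\EE f_k(K_n^r)\ll n^{\frac{d-1}{d+1}}
\]
for every $r$-convex body. By the asymptotics of $w$ in \cite{SWY}, this order is attained when $\partial K$ is $C^2$ and all its principal curvatures exceed $1/r$.

Our last result shows that \eqref{eq:BL} holds for all $L$ only in the plane.

\begin{theorem}\label{counter}
For every $d\ge3$ there are a convex body $L\subset\EEE^d$, a convex body $K$ that is the intersection of two translates of $L$, and $c>0$, such that for infinitely many $n$
\[
\EE\,\mu(K\setminus K_n^L)\ge n^{-5/6}
\qquad\text{and}\qquad
w\Big(\frac{c\ln n}{n}\Big)\ll\frac{\ln^2n}{n}.
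\]
\end{theorem}

The order $\ln n/n$ of the parameter is best possible, see the end of Section~\ref{sec:counter}.

The earlier results on these expectations give exact asymptotics under assumptions on $K$. They treat smooth planar bodies \cite{FKV14,FPV20,FP25}, disc-polygons \cite{FKV23}, the facet number in smooth bodies \cite{F19}, and the case $K=L$ \cite{MM22}. Theorems~\ref{cover}--\ref{faces} require no regularity.

The classical covering theorem is proved with the Macbeath regions $K\cap(2x-K)$, following Ewald, Larman and Rogers \cite{ELR70}. These are too small for our purposes, because a cap may be a thin curved shell. Instead, we compare two points by their powers with respect to all balls of radius $r$ that contain $K$. In Section~\ref{sec:caps} we show that the resulting regions are curved boxes with a doubling property, and that each small cap lies between two of them. The idea of sandwiching caps is taken from \cite{BCP93}, and our metric plays the role that the Hilbert metric has in \cite{AM18}. The proof of Theorem~\ref{volume} is independent of this construction. It combines classical Macbeath regions with the sampling argument of randomised optimisation \cite{GW01}.

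\section{Caps of $r$-convex bodies}\label{sec:caps}

We begin with three standard facts. For a unit vector $u$ and $t>0$, let
\[
\ell_u(y)=\max_K\ip{\cdot}{u}-\ip yu,\qquad H(u,t)=\{y\in K:\ell_u(y)<t\}.
\]
A homothety centred at a zero of $\ell_u$ in $K$ shows that
\begin{equation}\label{eq:dilate}
\mu(H(u,st))\le s^d\mu(H(u,t)),\qquad s\ge1.
\end{equation}
Second, if $M$ is a summand of $L$, then for every $u$ some translate of $L$ contains $M$ and has the same supporting half-space with outer normal $u$ as $M$. Third, a compact subset of a $k$-dimensional vector space contains $k$ elements, not necessarily distinct, of which every element is a linear combination with coefficients in $[-1,1]$. (Maximise a determinant in the linear span and use Cramer's rule.) We call these elements a \emph{spanner}.

In this section $K$ is $r$-convex, and by scaling we take $r=1$. Put
\[
K^*=\{p:K\subset B+p\},\qquad g_p(y)=1-|y-p|^2\quad(p\in\EEE^d).
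\]
Then $K^*$ is compact and $D(q)=\{y\in K:g_q(y)<0\}$. A point $y$ lies in $K$ (in $\inte K$) if and only if $g_p(y)$ is non-negative (positive) for all $p\in K^*$. For $x\in\inte K$ define
\[
\Lambda_x(y)=\max_{p\in K^*}\frac{g_p(y)}{g_p(x)},\qquad
U(x,\Lambda)=\{y\in K:\Lambda_x(y)\le\Lambda\},\qquad h(x)=\min_{p\in K^*}g_p(x).
\]
The formula
\[
\varrho(x,y)=\max\{|x-y|,\ \ln\Lambda_x(y),\ \ln\Lambda_y(x)\}
\]
defines a metric on $\inte K$. We denote its open balls by $N(x,\lambda)$, so that $N(x,\lambda)\subset U(x,e^\lambda)$.

An average of points of a cap need not lie in the cap. The following lemma provides a substitute.

\begin{lemma}\label{average}
Let $y_1,\dots,y_k\in K$, and write $G_p=\frac1k\sum_jg_p(y_j)$ for $p\in\EEE^d$. If $G_q<0$, then there is $x\in K$ such that $g_q(x)\le G_q$, and $g_p(x)\ge G_p$ for all $p\in K^*$.
\end{lemma}

\begin{proof}
Let $\bar y$ be the mean of the $y_j$. For every $p\in\EEE^d$ we have $|\bar y-p|^2=s^2-G_p$, where $s^2=1-\frac1k\sum_j|y_j-\bar y|^2$. Taking $p\in K^*$ shows that we may choose $s\in[0,1]$. Let
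\[
x=\bar y+(1-s)\frac{\bar y-q}{|\bar y-q|}.
\]
Then $|x-p|\le1-s+\sqrt{s^2-G_p}$, with equality for $p=q$. The right-hand side is non-decreasing in $s$ if $G_p\ge0$, and non-increasing if $G_p<0$. Comparing with $s=1$, we get $|x-p|^2\le1-G_p$ for $p\in K^*$, and $|x-q|^2\ge1-G_q$.
\end{proof}

We fix the constants
\[
\lambda_0=\frac1{4(d+3)},\qquad\gamma=\frac1{32(d+3)^2},\qquad\beta=\frac{\gamma}{4d}.
\]

\begin{lemma}\label{centre}
Every cap $D$ belongs to a nested family of caps whose measures take all values in $(0,1]$. If $\mu(D)$ is sufficiently small in terms of $d$, then there is $x\in\inte K$, called a \emph{centre} of $D$, such that $h(x)\le6\mu(D)^{1/d}$ and
\[
N(x,\lambda_0)\subset D\subset U(x,d+3)\cap\big(x+(2-2\gamma)B\big).
\]
\end{lemma}

\begin{proof}
Let $D=D(q)$, and let $y_0=q+(1+t)u$, with $|u|=1$ and $t>0$, be a point of $K$ farthest from $q$. Then $u$ is an outer normal of $K$ at $y_0$. As $K$ is a summand of $B$, the point $y_0-u$ lies in $K^*$. We take it as the origin, so that $K\subset B$ and $q=-tu$. For $y\in K$, the expression
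\begin{equation}\label{eq:height}
g_{-su}(y)=g_0(y)-2s\ip yu-s^2
\end{equation}
is concave in $s$ and non-negative at $s=0$. Hence the caps $D(-su)$, $s>0$, are nested, and their measure grows continuously from $0$ to $1$.

Since $H(u,t)\subset D$ and $\diam K\le2$, inequality \eqref{eq:dilate} gives $t\le2\mu(D)^{1/d}$ when $\mu(D)<1$. With $k=d+3$, we may therefore assume that $t\le1/(2k)$. Put $\tau=2t+t^2=-g_q(y_0)$.

Choose $y_1,\dots,y_{d+2}$ in the closure $\overline D$ corresponding to a spanner of $\{(1,y,|y|^2):y\in\overline D\}$. Then $g_p(y)\le\sum_{j\ge1}g_p(y_j)$ for $y\in D$ and $p\in K^*$. Lemma~\ref{average}, applied to $y_0,\dots,y_{d+2}$, yields $x\in K$ with
\[
g_q(x)\le-\tau/k,\qquad g_p(y)\le k\,g_p(x)\quad(y\in D,\ p\in K^*).
\]
As $D$ meets $\inte K$, it follows that $x\in\inte K$ and $D\subset U(x,k)$. By \eqref{eq:height}, $h(x)\le g_0(x)\le\tau\le3t$. For $y\in N(x,\lambda_0)$ the same identity gives
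\[
g_q(y)-g_q(x)\le(e^{\lambda_0}-1)\tau+2t\lambda_0\le3\lambda_0\tau<\tau/k,
\]
so $y\in D$. Finally, \eqref{eq:height} shows that $\ip xu\ge1/k-t/2$, and that $\ip yu\ge-t/2$ for $y\in D$. Thus $|x+y|\ge1/(2k)$, and $|x-y|^2\le4-1/(4k^2)\le(2-2\gamma)^2$.
\end{proof}

For the rest of this section fix $x\in\inte K$ with $h=h(x)\le1/2$, and put $a_p=g_p(x)$. We choose the origin at a point of $K^*$ where $a_p$ is minimal. Then $K\subset B$, $|x|^2=1-h$, and $a_p\ge h$ on $K^*$. We take the last coordinate axis in the direction of $x$, and denote by $y'$ the orthogonal projection of $y$ to $x^\perp$. For a variable point $y$ we always write
\[
z=y-x,\qquad\Delta=|y|^2-|x|^2=2\ip xz+|z|^2.
\]
Let $b$ be the largest number in $(0,1]$ such that $b|p|\le\sqrt{a_p}$ for all $p\in K^*$. Since $|p|\le2$, we have $b\ge\sqrt h/2$. Define
\[
T=\{v\in x^\perp:|v|\le b,\ |\ip vp|\le a_p\text{ for all }p\in K^*\},
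\qquad\psi(x)=\frac{h\vol_{d-1}(T)}{\vol(K)}.
\]
The set $T$ is convex and symmetric, and it contains the ball of radius $b\sqrt h$ in $x^\perp$. Our curved boxes are the sets
\[
R(\lambda)=\{y:y_d>0,\ y'\in\lambda T,\ |\Delta|\le\lambda h\},\qquad0<\lambda\le1/32.
\]
On $R(\lambda)$ we have $y_d^2=1-h+\Delta-|y'|^2\in[1/4,1]$. Thus $(y',\Delta)$ are coordinates on $R(\lambda)$, ranging over $\lambda T\times[-\lambda h,\lambda h]$, and
\begin{equation}\label{eq:jac}
\dd y=\frac{\dd y'\,\dd\Delta}{2y_d}\asymp\dd y'\,\dd\Delta.
\end{equation}

\begin{lemma}\label{box}
Let $\Lambda\ge1$.
\begin{enumerate}
\item[(a)] If $y\in U(x,\Lambda)$, then $|\Delta|\le\Lambda h$, $|z|^2\le8\Lambda b^2$ and $y'\in11\Lambda T$.
\item[(b)] If $y\in R(\lambda)$ with $\lambda\le1/32$, then $|z|\le4\lambda b$ and $y\in N(x,32\lambda)$.
\item[(c)] $\mu(U(x,\Lambda))\ll\Lambda^d\psi(x)$, and $\mu(N(x,\lambda))\gg\lambda^d\psi(x)$ for $0<\lambda\le1$.
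\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in K^*$ we have $2|x|p_d=a_p-h+|p|^2$, whence $0\le p_d/|x|\le\min\{3,2a_p/b^2\}$. Since
\[
g_p(y)-a_p=-\Delta+2\ip p{y'}+\frac{p_d}{|x|}(\Delta-|z|^2),
\]
we obtain for every $y$
\begin{equation}\label{eq:linear}
\big|g_p(y)-a_p-2\ip p{y'}\big|\le a_p\Big(\frac{4|\Delta|}h+\frac{2|z|^2}{b^2}\Big).
\end{equation}

(a) The first claim follows from $0\le g_0(y)\le\Lambda h$. The key step is the inequality
\begin{equation}\label{eq:key}
|p|^2|z|^2\le8\Lambda a_p,\qquad p\in K^*.
\end{equation}
Let $s=\sqrt{1-|p|^2/4}$. The function $\bar g=(g_0+g_p)/2=s^2-|\cdot-p/2|^2$ is non-negative on $K$. So $K\subset p/2+sB$, and therefore $p/2+(1-s)B\subset K^*$. Write $x-p/2=\omega e$ with $|e|=1$ and $0\le\omega\le s$, and let $\tilde p=p/2-(1-s)e\in K^*$. Then $x-\tilde p=(\omega+1-s)e$, and expanding the squares gives
\[
(1-s)|z|^2=\omega\big(g_{\tilde p}(y)-g_{\tilde p}(x)\big)+(\omega+1-s)\big(\bar g(x)-\bar g(y)\big).
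\]
Moreover, $\omega g_{\tilde p}(x)\le2\omega(s-\omega)\le s^2-\omega^2=\bar g(x)$. Consequently
\[
(1-s)|z|^2\le(\Lambda-1)\bar g(x)+\bar g(x)\le\Lambda a_p.
\]
As $1-s\ge|p|^2/8$, this proves \eqref{eq:key}. Since $|z|\le2$, the definition of $b$ now gives $|z|^2\le8\Lambda b^2$. By \eqref{eq:linear}, $2|\ip p{y'}|\le(1+4+16)\Lambda a_p$, and so $y'\in11\Lambda T$.

(b) We have $|z_d|=\big|\Delta-|y'|^2\big|/(y_d+|x|)\le\lambda h+\lambda^2b^2\le3\lambda b$, so $|z|\le4\lambda b$. By \eqref{eq:linear}, $|g_p(y)/a_p-1|\le6\lambda+32\lambda^2\le7\lambda$ for all $p\in K^*$. Hence $y\in\inte K$ and $\varrho(x,y)\le14\lambda$.

(c) The lower bound follows from (b) and \eqref{eq:jac}. For fixed $y'$ with $|y'|<1$, the values of $y_d$ with $0\le g_0(y)\le\Lambda h$ form a set of length at most $2\Lambda h(1-|y'|^2)^{-1/2}$. Integrate this over $11\Lambda T\cap B$ in polar coordinates. For $\rho\le1$ we have $\int_0^\rho s^{d-2}(1-s^2)^{-1/2}\dd s\le\frac\pi2\rho^{d-1}$, so the result is $O(\Lambda h\vol_{d-1}(11\Lambda T))$. This proves the upper bound.
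\end{proof}

Lemma~\ref{centre} assigns a point to each small cap. We now go in the opposite direction and construct many small caps whose bounding spheres pass through $x$.

\begin{lemma}\label{spheres}
With the notation above, the following hold.
\begin{enumerate}
\item[(a)] There is a point $q$ with $|x-q|=1$ such that for every $y\in K$, with $\Lambda=\max\{1,\Lambda_x(y)\}$,
\[
|g_q(y)|\ll h\Lambda\qquad\text{and}\qquad\Lambda\ll1+\max\{g_q(y),0\}/h.
\]
\item[(b)] There are Borel sets $A_1,\dots,A_{d-1}\subset K$ with $\mu(A_i)\gg\psi(x)$ such that for every choice of $y_i\in A_i$, the points $x,y_1,\dots,y_{d-1}$ lie on a unit sphere $\partial B+p$ with $\mu(D(p))\ll\psi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\EEE^d$ let
\[
F_\xi(y)=2\ip\xi z+|\xi||z|^2.
\]
This is a sublinear function of $\xi$, and $F_\xi=-|\xi|\,g_{x-\xi/|\xi|}$ for $\xi\ne0$. For $p\in K^*$ we have $|x-p|\le1$, and hence
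\[
F_{(x-p)/a_p}(y)\le\frac{2\ip{x-p}z+|z|^2}{a_p}=1-\frac{g_p(y)}{a_p}.
\]
Choose $p_1,\dots,p_{d+2}\in K^*$ corresponding to a spanner of the set of functions $g_p/a_p$, $p\in K^*$. Then $\Lambda_x\le\sum_jg_{p_j}/a_{p_j}$ on $K$. Put
\[
\bar\xi=(2d+5)\frac xh+\sum_{j=1}^{d+2}\frac{x-p_j}{a_{p_j}}.
\]
For $y\in K$ and $\Lambda$ as in (a), sublinearity gives
\begin{equation}\label{eq:decay}
F_{\bar\xi}(y)\le3d+8-\Lambda.
\end{equation}

Write $\bar\xi=\alpha x+\bar\theta$ with $\bar\theta\in x^\perp$. Each term of the sum has length at most $1/h$, so $1\le\alpha h\le4d+9$ and $|\bar\xi|\asymp1/h$. Let $T^\circ$ be the polar of $T$ in $x^\perp$. Its elements have length at most $1/(b\sqrt h)$, and $\bar\theta\in(d+2)T^\circ$. For $\xi=\alpha x+\theta$ with $\theta\in\bar\theta+\eta T^\circ$ and $0<\eta\le1$, we have
\begin{equation}\label{eq:F}
F_\xi(y)=\alpha\Delta+2\ip\theta{y'}+(|\xi|-\alpha)|z|^2.
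\end{equation}
From $|\xi|^2=\alpha^2(1-h)+|\theta|^2$ and $\alpha\asymp1/h$ we get
\begin{equation}\label{eq:norms}
\big||\xi|-\alpha\big|\ll1+h|\theta|^2\ll b^{-2},\qquad
\big||\xi|-|\bar\xi|\big|\ll h\big||\theta|^2-|\bar\theta|^2\big|\ll\eta b^{-2}.
\end{equation}
By Lemma~\ref{box}(a), it follows that $|F_{\bar\xi}(y)|\ll\Lambda$ and $|F_\xi(y)-F_{\bar\xi}(y)|\ll\eta\Lambda$ on $K$. The first estimate and \eqref{eq:decay} prove (a), with $q=x-\bar\xi/|\bar\xi|$.

Fix $\eta=\eta(d)$ so small that $|F_\xi(y)-F_{\bar\xi}(y)|\le\Lambda/2$. By \eqref{eq:decay}, the set $\{y\in K:F_\xi(y)>0\}$ lies in $U(x,6d+16)$, so its measure is $O(\psi(x))$. To prove (b), it remains to choose the $A_i$ so that the equations $F_\xi(y_i)=0$ have a solution $\theta\in\bar\theta+\eta T^\circ$.

By Auerbach's lemma there are biorthogonal bases $v_1,\dots,v_{d-1}\in T$ and $v_1^*,\dots,v_{d-1}^*\in T^\circ$. The parallelotope $\Pi=\sum_i[-v_i,v_i]$ satisfies $T\subset\Pi\subset(d-1)T$. For a small $\sigma=\sigma(d)>0$, let
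\[
A_i=\Big\{y:y_d>0,\ y'\in\sigma\Big(v_i+\frac{\Pi}{4d}\Big),\
\big|\alpha\Delta+2\ip{\bar\theta}{y'}\big|\le\frac{\sigma\eta}{4d}\Big\}.
\]
Then $A_i\subset R((4d+9)\sigma)\subset K$, and $\mu(A_i)\gg\sigma^d\psi(x)$ by \eqref{eq:jac}. Let $y_i\in A_i$, and take $\theta=\bar\theta+\frac\eta d\sum_jt_jv_j^*$ with $(t_j)\in[-1,1]^{d-1}$. By \eqref{eq:F}, \eqref{eq:norms} and Lemma~\ref{box}(b),
\[
\Big|F_\xi(y_i)-\frac{2\sigma\eta}dt_i\Big|\le\frac{3\sigma\eta}{4d}+O(\sigma^2).
\]
If $\sigma$ is small enough, then $F_\xi(y_i)$ has the sign of $t_i$ when $t_i=\pm1$. The Poincar\'e--Miranda theorem gives a common zero of these $d-1$ continuous functions of $(t_j)$.
\end{proof}

\begin{lemma}\label{dcaps}
If $h(x)$ is sufficiently small in terms of $d$, then the set
\[
Y=U(x,2d+6)\cap\big(x+(2-\gamma)B\big)
\]
is covered by $d$ caps, each of which contains $N(x,\beta/4)$ and has measure $O(\psi(x))$. If $\diam K\le1$, then these caps can be chosen equal.
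\end{lemma}

\begin{proof}
Take $q$ from Lemma~\ref{spheres}(a), and let $\nu=x-q$. Note that $N(x,\beta/4)\subset Y$. For $y\in Y$ we have $|y-q|^2=1+O(h)$, and therefore
\begin{equation}\label{eq:angle}
\ip{y-q}\nu=1-\tfrac12|z|^2+O(h)\ge-1+\gamma.
\end{equation}
Let $u_1,\dots,u_d$ be the vertices of a regular simplex inscribed in the unit sphere of $\nu^\perp$, and put $e_j=u_j+\beta\nu$. We claim that
\begin{equation}\label{eq:ej}
\ip{y-q}{e_j}\ge\beta/2
\end{equation}
holds for some $j$ if $y\in Y$, and for all $j$ if $y\in N(x,\beta/4)$.

The second assertion follows from $y-q=\nu+z$ and $|e_j|\le2$. The first is clear when $\ip{y-q}\nu\ge1/2$, since $\sum_ju_j=0$. Otherwise $|\ip{y-q}\nu|\le1-\gamma$, so the projection of $y-q$ to $\nu^\perp$ has length at least $\gamma$. Then $\ip{y-q}{e_j}\ge\gamma/d-\beta=3\beta$ for some $j$. If $\diam K\le1$, we take $e_j=\nu$ for all $j$ instead, and \eqref{eq:ej} follows from the equality in \eqref{eq:angle}.

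Let $q_j=q-She_j$, where $S=S(d)$ is large. Then
\[
g_{q_j}(y)=g_q(y)-2Sh\ip{y-q}{e_j}-S^2h^2|e_j|^2.
\]
This is negative for every $y\in Y$ that satisfies \eqref{eq:ej}, so the caps $D(q_j)$ have the required inclusions. On the other hand, $g_q\le O(h)$ on $D(q_j)$. By Lemma~\ref{spheres}(a), $D(q_j)\subset U(x,O(1))$, and Lemma~\ref{box}(c) bounds its measure.
\end{proof}

\section{Proof of Theorem \ref{cover}}\label{sec:cover}

Let $r=1$ and $\lambda=\beta/4$. Choose $\eps_0$ so small that Lemma~\ref{centre} applies to all caps of measure at most $\eps_0$, and that their centres satisfy $h(x)\le1/4$ and the hypothesis of Lemma~\ref{dcaps}.

Select a centre for each cap with measure in $[\eps/2,\eps]$. By Lemmas~\ref{centre} and \ref{box}(c), $\psi(x)\asymp\eps$ for each of these centres $x$. Let $\mathcal N_\eps$ be a maximal set of them with pairwise $\varrho$-distances at least $\lambda$. For $x\in\mathcal N_\eps$ put
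\[
N_x=N(x,\lambda/2),\qquad U_x=U(x,2d+6).
\]
The sets $N_x$ are pairwise disjoint subsets of $K(\eps)$, and
\begin{equation}\label{eq:sizes}
\mu(N_x)\asymp\mu(U_x)\asymp\eps.
\end{equation}
In particular, $\mathcal N_\eps$ is finite.

Let $D$ be a cap with $\eps/2\le\mu(D)\le\eps$. Its centre is at $\varrho$-distance less than $\lambda$ from some $x\in\mathcal N_\eps$. Since $3\lambda/2\le\lambda_0$, $e^\lambda\le2$ and $\lambda\le\gamma$, Lemma~\ref{centre} gives
\begin{equation}\label{eq:sandwich}
N_x\subset D\subset U_x\cap\big(x+(2-\gamma)B\big).
\end{equation}
By the first statement of Lemma~\ref{centre}, every cap of measure at least $\eps/2$ then satisfies the left inclusion for some $x\in\mathcal N_\eps$, and every cap of measure at most $\eps$ satisfies the right inclusion for some $x\in\mathcal N_\eps$. Thus $\bigcup N_x\subset K(\eps)\subset\bigcup U_x$, and
\begin{equation}\label{eq:count}
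|\mathcal N_\eps|\asymp w(\eps)/\eps.
\end{equation}

For each $x\in\mathcal N_\eps$ take the $d$ caps given by Lemma~\ref{dcaps}. These are the caps $C_i$. All $d$ of them contain $N_x$. Divide $N_x$ into $d$ Borel sets of equal measure, and assign one to each of these caps as its $C_i'$. Properties (i)--(iv) follow from \eqref{eq:sizes}, \eqref{eq:sandwich} and Lemma~\ref{dcaps}.\qed

\section{Proof of Theorem \ref{volume}}

Now let $L$ be a generating set and let $K$ be $L$-convex, so that $K$ is a summand of $L$. The function $p\mapsto\mu(D(p))$ is continuous and takes the values $0$ and $1$. Hence $w(\eps)\ge\eps$ for $0<\eps\le1$.

\begin{lemma}\label{doubling}
For all $\eps>0$ we have $w(2\eps)\ll w(\eps)$.
\end{lemma}

\begin{proof}
We may assume that $\eps\le1/3$. Let $y\in D(p)$, where $\mu(D(p))\le2\eps$. Separating $y$ from $L+p$, we find a unit vector $u$ and $t>0$ such that
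\[
\max_{L+p}\ip\cdot u=\max_K\ip\cdot u-3t,\qquad y\in H(u,3t).
\]
Let $L+p_0\supset K$ have the same supporting half-space with normal $u$ as $K$, and put $p_1=(2p_0+p)/3$. Then $H(u,t)\subset D(p_1)$. Moreover,
\[
K\cap(L+p_1)\supset\tfrac23K+\tfrac13\big(K\cap(L+p)\big),
\]
so the Brunn--Minkowski inequality gives $\mu(D(p_1))\le1-(1-2\eps)^{1/3}\le\eps$. Thus $K(2\eps)$ is covered by the sets $H(u,3t)$ for which $H(u,t)\subset K(\eps)$.

For such a pair $(u,t)$, let $c$ be the centroid of $H=H(u,t)$, and let $S=(\overline H-c)\cap(c-\overline H)$. The centroid satisfies $c-\overline H\subset d(\overline H-c)$, so $\overline H\subset c+dS$. Using the homothety behind \eqref{eq:dilate}, we get
\[
c+\tfrac12S\subset H\subset c+dS,\qquad H(u,3t)\subset c+5dS.
\]
Choose a maximal pairwise disjoint subfamily of the sets $c+\frac12S$. It is countable, and we index its data by $i$. Every $c+\frac12S$ meets some $c_i+\frac12S_i$.

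An affine function that is non-negative on $K$ differs on $c+sS$ from its value at $c$ by at most $s$ times that value. Applying this to $\ell_{u_i}$ at $c$ and at $c_i$, we find $\ell_{u_i}(c)\le3\ell_{u_i}(c_i)<3t_i$, and then $H(u,3t)\subset H(u_i,(15d+3)t_i)$. By \eqref{eq:dilate},
\[
w(2\eps)\ll\sum_i\mu(H(u_i,t_i))\ll\sum_i\mu\big(c_i+\tfrac12S_i\big)\le w(\eps).\qedhere
\]
\end{proof}

The next proof uses Karasev's Carath\'eodory theorem, see \cite[Theorem 1.1]{HK17}: if $L$ is a generating set and the finite set $X$ lies in a translate of $L$, then every point of $[X]_L$ lies in the $L$-hull of at most $d+1$ points of $X$.

\begin{lemma}\label{sampling}
If $0<\eps\le1$ and $x\in K\setminus K(\eps)$, then
$\PP(x\notin K_n^L)\le2^{1-n\eps/(4d+3)}$.
\end{lemma}

\begin{proof}
We assign a value $\Phi(X)$ to each finite non-empty $X\subset K$. If $x\in[X]_L$, let $\Phi(X)$ be a fixed symbol. Otherwise let $y$ be the point of $[X]_L$ nearest to $x$, and put $u=x-y$. Order the points $q\in\EEE^d$ lexicographically by $(\ip qu,q_1,\dots,q_d)$. Let $p$ be the first point of the compact convex set
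\[
\{q:X\subset L+q\}=\bigcap_{v\in X}(v-L),
\]
and put $\Phi(X)=(y,p)$. Since $[X]_L$ is a summand of $L$, some translate of $L$ containing $X$ lies in the half-space $\ip\cdot u\le\ip yu$. By minimality, so does $L+p$. Hence $x\in D(p)$, and therefore $\mu(D(p))>\eps$.

There is a subset $X'\subset X$ of at most $2d+1$ points such that $\Phi(X'')=\Phi(X)$ whenever $X'\subset X''\subset X$. Indeed, $d+1$ points suffice to keep $x$, respectively $y$, in the hull. In the second case this fixes $y$ and $u$. The points preceding $p$ form a convex set, and by Helly's theorem this set misses the intersection of at most $d$ of the sets $v-L$, $v\in X$. Adding these points $v$ fixes $p$.

Thus at most $2d+1$ points of $X_{N+1}$ change $\Phi$ when they are deleted. If $x\notin K_N^L$ and $x_{N+1}$ falls in the cap $D(p)$ determined by $X_N$, then $\Phi(X_{N+1})\ne\Phi(X_N)$. By symmetry,
\[
\eps\,\PP(x\notin K_N^L)\le\PP\big(\Phi(X_{N+1})\ne\Phi(X_N)\big)\le\frac{2d+1}{N+1}.
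\]
For $N=\lceil(4d+2)/\eps\rceil\le(4d+3)/\eps$ we obtain $\PP(x\notin K_N^L)\le1/2$. The lemma follows, since $X_n$ contains $\lfloor n/N\rfloor$ independent samples of size $N$.
\end{proof}

A point of $K(1/n)$ lies in a cap that misses $X_n$ with probability at least $(1-1/n)^n\ge1/4$. So $\EE\,\mu(K\setminus K_n^L)\ge w(1/n)/4$. For the upper bound, apply Lemma~\ref{sampling} on each non-empty layer $K(2^{j+1}/n)\setminus K(2^j/n)$, and then use Lemma~\ref{doubling}:
\[
\EE\,\mu(K\setminus K_n^L)\le w(1/n)+\sum_{j\ge0}2^{1-2^j/(4d+3)}w(2^{j+1}/n)\ll w(1/n).
\]
This proves Theorem~\ref{volume}.\qed

\section{Proof of Theorem \ref{faces}}

We take $r=1$ and use the notation of Section~\ref{sec:cover}. Almost surely $X_n\subset\inte K$, and then every $k$-face lies in the closure of a cap $D$ that misses $X_n$. We classify the faces by the measure of $D$. Let $\eps_j=2^j/n$, where $j\ge0$ and $\eps_j\le\eps_0$. Below, $c$ and $C$ are positive constants depending only on $d$.

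If $\mu(D)\le1/n$, then the face lies in one of the closed sets $U_x$, $x\in\mathcal N_{1/n}$. By \eqref{eq:sizes} and \eqref{eq:count}, the expected number of such faces is $O(n\,w(1/n))$.

If $\eps_j/2<\mu(D)\le\eps_j$ with $j\ge1$, then by \eqref{eq:sandwich} there is $x\in\mathcal N_{\eps_j}$ such that the face lies in $U_x$, and $N_x$ misses $X_n$. By \eqref{eq:count} and Lemma~\ref{doubling}, the expected number of such faces is at most
\[
|\mathcal N_{\eps_j}|\binom n{k+1}(C\eps_j)^{k+1}(1-c\eps_j)^{n-k-1}
\ll n\,w(1/n)\,2^{O(j)}e^{-c2^{j-1}}.
\]
The sum over $j$ is $O(n\,w(1/n))$.

In the remaining case $\mu(D)$ exceeds half of the constant in Theorem~\ref{cover}. Then $D$ contains one of $O(1)$ fixed sets $N_x$ of measure $\gg1$. These faces contribute $O(n^{k+1}e^{-cn})=O(1)$. As $n\,w(1/n)\ge1$, the upper bound follows.

For the lower bound let $y\in N_x$, where $x\in\mathcal N_{1/n}$. Then $h(y)\le2h(x)\le1/2$. We also have $N(x,1)\subset U(y,6)$ and $N(y,1)\subset U(x,6)$, so Lemma~\ref{box}(c) gives $\psi(y)\asymp\psi(x)\asymp1/n$.

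Call a $(k+1)$-tuple of points of $K$ \emph{good} if it lies on a unit sphere $\partial B+p$ with $\mu(D(p))\le C/n$. The good tuples form a closed set. If $C$ is large enough, then Lemma~\ref{spheres}(b), applied at $y$, shows that the $k$-tuples completing $y$ to a good tuple have $\mu^k$-measure $\gg n^{-k}$. The union of the sets $N_x$ has measure $\gg w(1/n)$. So the good tuples have measure $\gg w(1/n)n^{-k}$. A good tuple of sample points is a face if the other sample points avoid its cap. Therefore
\[
\EE f_k(K_n^r)\gg\binom n{k+1}w(1/n)\,n^{-k}\Big(1-\frac Cn\Big)^{n-k-1}\gg n\,w(1/n),
\]
which completes the proof.\qed

\section{Proof of Theorem \ref{counter}}\label{sec:counter}

We construct many caps that consist of small disjoint pieces together with a larger part near two fixed vertices of $K$. The larger part keeps the small pieces out of the wet part, but the sample avoids it with a probability that is only a small power of $1/n$. As in the example of \cite{HK17} with unbounded Carath\'eodory number, one coordinate of the translation vector selects the part of $\partial L$ that is used.

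First let $d=3$. In this section subscripts of $x$ and $p$ denote coordinates. Let
\[
K=\{x:x_1^2\le x_2\le1,\ 0\le x_3\le1\},\qquad\zeta=x_2-x_1^2.
\]
The coordinates $(x_1,\zeta,x_3)$ preserve volume, and $\vol(K)=4/3$. For $a\in\mathbb R$ and $s\ge0$ put $\nu_{a,s}=(-2a,1,s)$ and $\ell_{a,s}(x)=\ip{\nu_{a,s}}x-\min_K\ip{\nu_{a,s}}\cdot$. Then
\begin{align*}
\ell_{a,s}(x)&=\zeta+(x_1-a)^2+sx_3\qquad(|a|\le1),\\
\ell_{\pm2,s}(x)&=\zeta+(1\mp x_1)(3\mp x_1)+sx_3.
\end{align*}
Write $G(a,s,t)=\{x\in K:\ell_{a,s}(x)<t\}$. For $1\le s\le2$, $0<t\le1$ and $|a|\le1/2$, these formulas give
\begin{equation}\label{eq:G}
\mu(G(a,s,t))\asymp t^{5/2},\qquad t^3\ll\mu(G(\pm2,s,t))\le t^3/2.
\end{equation}
Also, $G(\pm2,s,t)\subset G(\pm2,1,t)$.

Let $1=n_0<n_1<\cdots$ be integers. For $k\ge1$ and $1\le j\le m_k=\lfloor n_k^{0.19}\rfloor$, put
\[
t_k=n_k^{-2/5},\quad\delta_k=\Big(\frac{\ln n_k}{800\,n_k}\Big)^{1/3},\quad
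a_{kj}=2j\sqrt{t_k},\quad s_{kj}=1+2^{-k}+a_{kj}.
\]
We let $n_k$ grow so fast that $\delta_k$ decreases and
\[
a_{kj}\le\min\{1/n_{k-1},\,2^{-k-2}\},\qquad t_k\le\delta_k\le4^{-k-2}.
\]
Then $s_{kj}\in[1,2]$, and $(s_{kj}-s_{li})^2\ge\frac9{64}4^{-k}>2\delta_k$ for $l\ne k$. Let $L$ be the convex body defined by the following four groups of inequalities:
\begin{enumerate}
\item[(I)] $x_2\le5$ and $-4\le x_3\le1$;
\item[(II)] $\ell_{a,0}(x)\ge-1$ for $|a|\le1$;
\item[(III)] $\ell_{\pm2,s}(x)\ge-s^2$ for $1\le s\le2$;
\item[(IV)] $\ell_{a_{kj},s_{kj}}(x)\ge-s_{kj}^2-\delta_k$ for all $k$ and $j$.
\end{enumerate}
The cap $D(p)$ is the union of the pieces cut from $K$ by the translated inequalities. An inequality $\ell_{a,s}\ge-g$ cuts off the piece $G(a,s,t)$ of \emph{height} $t=\ip{\nu_{a,s}}p-g$.

For $p=(0,1,0)$ and $p=(0,-4,4)$ all pieces are empty. The first of these translates imposes $x_3\le1$ and $\ell_{a,0}\ge0$ for $|a|\le1$. The second imposes $x_2\le1$ and $x_3\ge0$. So $K$ is their intersection. From now on let $n=n_k$, with $k$ large.

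\smallskip
\emph{The missed volume.} For $1\le j\le m_k$ let $p=(0,\,\delta_k+t_k-s_{kj}^2,\,2s_{kj})$. Groups (I) and (II) cut off nothing, and
\[
\ip{\nu_{a,s}}p-s^2=\delta_k+t_k-(s-s_{kj})^2.
\]
Hence the pieces from (III) lie in $G(2,1,2\delta_k)\cup G(-2,1,2\delta_k)$, which has measure at most $8\delta_k^3$. The only non-empty piece from (IV) is $G_j=G(a_{kj},s_{kj},t_k)$, and $\mu(G_j)\asymp1/n$ by \eqref{eq:G}. Thus $D(p)$ misses $X_n$ with probability at least
\[
\big(1-8\delta_k^3-O(1/n)\big)^n\gg n^{-0.01},
\]
and in that event $G_j$ misses $K_n^L$. The sets $G_j$ are pairwise disjoint, because $|x_1-a_{kj}|<\sqrt{t_k}$ on $G_j$. Therefore
\[
\EE\,\mu(K\setminus K_n^L)\gg m_k\,n^{-1.01}\gg n^{-0.82}.
\]
Since $0.82<5/6$, the first assertion follows.

\smallskip
\emph{The wet part.} By \eqref{eq:G} there is an absolute constant $c>0$ such that $\eps=c\ln n/n$ is smaller than $\mu(G(\pm2,s,\delta_k))$ for all $s\in[1,2]$. Let $\mu(D(p))\le\eps$. We show that the pieces from each group lie in a small set that does not depend on $p$.

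The pieces from (I) are cut off by planes with three fixed normals, so they lie in a fixed set of measure at most $3\eps$. The pieces from (III) have height less than $\delta_k$, so they lie in $G(2,1,\delta_k)\cup G(-2,1,\delta_k)$, which has measure $O(\eps)$.

Consider a piece from (IV) with indices $l,i$, and write $a=a_{li}$ and $s=s_{li}$. The vector $\nu_{a,s}$ is a convex combination of $\nu_{2,s}$ and $\nu_{-2,s}$, so $\ip{\nu_{a,s}}p-s^2<\delta_k$. Hence the piece is empty if $l\le k$. If $l>k$, then $0<a\le1/n$, and the height of the piece is $O(\eps^{2/5})$ by \eqref{eq:G}. All these pieces lie in a fixed set on which $|x_1|\ll\eps^{1/5}$ and $\zeta,x_3\ll\eps^{2/5}$. Its measure is $O(\eps)$.

Finally, the union of the pieces from (II) is $\{x\in K:\zeta<\varphi(x_1)\}$, where
\[
\varphi(x_1)=\max_{|a|\le1}\big(p_2-1-2ap_1-(x_1-a)^2\big).
\]
Suppose that $p_1\le0$; the other case is symmetric. For $|x_1|\le1$ the maximum is attained at $a=\min\{1,x_1-p_1\}\ge x_1$, so $\varphi'(x_1)=2(a-x_1)\ge0$. In the $(x_1,\zeta)$-plane, the base of $K$ is the convex set $0\le\zeta\le1-x_1^2$. So if $x$ belongs to the union, then the union contains the prism over the triangle with vertices $(x_1,0)$, $(x_1,\zeta)$ and $(1,0)$. It follows that $\zeta(1-|x_1|)\ll\eps$. The points of $K$ satisfying this inequality have measure $O(\eps\ln(1/\eps))$.

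Altogether $w(\eps)\ll\eps\ln(1/\eps)\ll n^{-1}\ln^2n$, which proves the theorem for $d=3$.

For $d>3$, take the products of $K$ and $L$ with $[0,1]^{d-3}$. The caps used for the lower bound are still available, and the $2(d-3)$ new inequalities add at most $2(d-3)\eps$ to $w(\eps)$.\qed

\smallskip
We close by showing that the parameter in Theorem~\ref{counter} cannot have larger order. For every convex body $L$ and every $L$-convex body $K$, with constants now depending on $K$ and $L$,
\[
\EE\,\mu(K\setminus K_n^L)\le w(\eps)+O(n^{-2}),\qquad\eps=(d+2)\ln n/n.
\]
Indeed, take a $(1/n)$-net of $O(n^d)$ points in $K-L$. Suppose that $D(p)$ misses $X_n$ and $\mu(D(p))>\eps$. Then $p\in K-L$, and we let $p'$ be a net point within distance $1/n$ of $p$. The set $K\setminus(L+p'+B/n)$ also misses $X_n$, and its measure is at least $\eps-O(1/n)$. By the union bound, this happens with probability $O(n^{-2})$. Outside this event $K\setminus K_n^L\subset K(\eps)$.

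\end{document}
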